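\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\X{{\mathcal X}}
\newcommand\G{{\mathcal G}}
\newcommand\T{{\mathcal T}}
\newcommand\K{{\mathcal K}}
\newcommand\D{{\mathcal D}}
\newcommand\Sh{{\mathfrak s}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\title{Exceptional Hahn and Jacobi polynomials are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the eigenfunctions, the eigenvalues and the weight of an arbitrary semibounded Sturm--Liouville problem, with smooth coefficients, Friedrichs boundary conditions and discrete spectrum, are simultaneous scaling limits of those of exceptional Jacobi families. Every even potential of this kind is a limit, with all its derivatives, of rational extensions of the harmonic oscillator. Without any rescaling, every weight on $[-1,1]$ is a limit of exceptional Jacobi weights, and every measure with positive masses at $0,1,\dots,N$ is exactly an exceptional Hahn measure. The weights are controlled by means of the families with arbitrarily many continuous parameters.
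\end{abstract}

\section{Introduction and results}

By Bochner's theorem \cite{Bo}, only the Hermite, Laguerre and Jacobi polynomials are both orthogonal for a positive measure and eigenfunctions of a second order differential operator. If finitely many degrees are allowed to be missing, one obtains the exceptional polynomials of G\'omez-Ullate, Kamran and Milson \cite{GKM}. All of them are Darboux transforms of classical families \cite{GGM1}.

The first examples carried only a few continuous parameters. Then Garc\'\i a-Ferrero, G\'omez-Ullate and Milson \cite{GGM2} found exceptional Legendre polynomials with as many as one wishes, and Dur\'an \cite{Du3} found Hahn and Jacobi families with the same property (see also \cite{GGMM}). The exceptional Jacobi operators have since been classified \cite{GGM3}.

These works list the exceptional families. They do not tell us how large the list is among all Sturm--Liouville problems, or among all weights. We show here that it is dense in both.

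We first fix the meaning of the words. Throughout, $\NN=\{0,1,2,\dots\}$, and convergence in $C^\infty(I)$ means locally uniform convergence of all derivatives.

\begin{definition}\label{def}
Let $\alpha,\beta>-1$ and let $\tau$ be a real polynomial without zeros in $[-1,1]$. An \emph{exceptional Jacobi family} with parameters $\alpha,\beta$ and weight
$$
W(x)=\frac{(1-x)^\alpha(1+x)^\beta}{\tau(x)^2}
$$
is an orthonormal basis $(P_n)_{n\in\NN}$ of $L^2(W)$ consisting of polynomials, in which all but finitely many degrees occur, and whose members are eigenfunctions of
\begin{align}\label{op}
(1-x^2)\frac{d^2}{dx^2}&+\Big[\beta-\alpha-(\alpha+\beta+2)x-2(1-x^2)\frac{\tau'}{\tau}\Big]\frac{d}{dx}\\\nonumber
&+[\alpha-\beta+(\alpha+\beta)x]\frac{\tau'}{\tau}+(1-x^2)\frac{\tau''}{\tau}.
\end{align}
\end{definition}

Up to an additive constant, (\ref{op}) is the form of the operators in \cite{Du3}; it is the natural gauge of \cite{GGM1,GGM3}. Note that the weight determines the operator. In particular, one cannot change the weight by merely multiplying all the $P_n$ by a fixed polynomial, which would make the approximation of weights trivial.

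Put $x=\cos\theta$ and $\psi_n(\theta)=\sqrt{W(x)\sin\theta}\,P_n(x)$. The eigenvalue equation becomes $-\psi_n''+\mathcal V\psi_n=\lambda_n\psi_n$ on $(0,\pi)$, where
\begin{equation}\label{pot}
\mathcal V=V_{\alpha,\beta}-2\frac{d^2}{d\theta^2}\log|\tau(\cos\theta)|,\qquad
V_{\alpha,\beta}=\frac{\alpha^2-1/4}{4\sin^2(\theta/2)}+\frac{\beta^2-1/4}{4\cos^2(\theta/2)}.
\end{equation}
The behaviour at $x=\infty$ gives
\begin{equation}\label{eig}
\lambda_n=\Big(\deg P_n-\deg\tau+\frac{\alpha+\beta+1}{2}\Big)^2.
\end{equation}
We call $\mathcal V$ the potential of the family and $\lambda_0\le\lambda_1\le\cdots$ its eigenvalues.

Consider now an arbitrary Sturm--Liouville operator. After a change of variable it reads
$$
Lu=-\frac1\omega(\omega u')'+qu,
$$
where $\omega>0$ and $q$ are real $C^\infty$ functions on an open interval $I$, bounded or not. We assume that $L$ is bounded below on $C_c^\infty(I)\subset L^2(\omega)$ and that its Friedrichs extension has discrete spectrum $\mu_0<\mu_1<\cdots$, with real orthonormal eigenfunctions $u_n$. Adding a constant to $q$, we take $\mu_0>0$. Our main result is the following.

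\begin{theorem}\label{t1}
There are exceptional Jacobi families $(P_{k,n})_n$, $k\in\NN$, with integer parameters, weights $W_k$ and eigenvalues $\lambda_{k,n}$, and numbers $x_k\to0$, $\varepsilon_k\to0^+$, such that for every $n$, as $k\to\infty$,
$$
\sqrt{\varepsilon_k}\,P_{k,n}(x_k+\varepsilon_ky)\to u_n(y),\qquad
W_k(x_k+\varepsilon_ky)\to\omega(y),\qquad
\varepsilon_k^2\lambda_{k,n}\to\mu_n .
$$
The first two limits are uniform on compact subsets of $I$.
\end{theorem}

This is a limit of the kind that leads from Jacobi to Hermite polynomials, but the target is arbitrary. It may consist of Mathieu, spheroidal or Airy functions, or of the bound states of any smooth confining potential. The limit relations for exceptional polynomials that we know of end in Bessel functions \cite{GMM} or in other polynomial families \cite{Qu}.

If the weight is disregarded, the convergence is stronger and the other two exceptional classes can be used as well. Write $V=q+(\sqrt\omega)''/\sqrt\omega$, so that $L$ is unitarily equivalent to $-d^2/dy^2+V$.

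\begin{theorem}\label{t2}
There are potentials $\mathcal V_k$ of exceptional Jacobi families and rescalings $V_k(y)=\varepsilon_k^2\mathcal V_k(c_k\pm\varepsilon_ky)$ such that $V_k\to V$ in $C^\infty(I)$. Moreover, for every $n$, the $n$-th eigenvalue of $V_k$ tends to $\mu_n$, and its $n$-th normalized eigenfunction tends to $\sqrt\omega\,u_n$ in $L^2(\RR)$ and in $C^\infty(I)$.

The same holds with exceptional Laguerre families and, when $I=-I$ and $V$ is even, with exceptional Hermite families.
\end{theorem}

For the weights alone no rescaling is needed.

\begin{theorem}\label{t3}
A function $\omega$ is a limit of exceptional Jacobi weights
\begin{enumerate}
\item uniformly on $[-1,1]$, if it is continuous, nonnegative and $\omega(1)\omega(-1)=0$;
\item in $L^p(-1,1)$, $1\le p<\infty$, if it is nonnegative and belongs to that space;
\item in $C^\infty(-1,1)$, if it is positive and belongs to that space.
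\end{enumerate}
In each case the approximating families can be chosen so that their polynomials have no common zero in $\mathbb C$.
\end{theorem}

By part 3, nothing like the Pearson equation survives: no nontrivial differential equation or non-strict differential inequality, given by a continuous function of $x,W,\dots,W^{(\ell)}$, holds for all exceptional Jacobi weights. In the discrete case one does not even have to pass to a limit. We write $\Sh_jf(x)=f(x+j)$.

\begin{theorem}\label{t4}
Let $N\ge1$ and let $\omega_0,\dots,\omega_N$ be positive numbers. There are a positive integer $\alpha$ and a polynomial $\Omega$ with
$$
\omega_x=\frac{\binom{x+\alpha}{x}}{\Omega(x)\Omega(x+1)},\qquad x=0,\dots,N,
$$
and a rational function $h_0$, such that the operator
\begin{equation}\label{dop}
\frac{x(x-N-1)\Omega(x+1)}{\Omega(x)}\Sh_{-1}+h_0(x)\Sh_0+\frac{(x+\alpha+1)(x-N)\Omega(x)}{\Omega(x+1)}\Sh_1
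\end{equation}
has polynomial eigenfunctions of all but finitely many degrees, $N+1$ of which form an orthogonal basis of $L^2(\sum_x\omega_x\delta_x)$.
\end{theorem}

The measure and the coefficients of $\Sh_{\pm1}$ have the same form as for the exceptional Hahn polynomials of \cite{Du3}.

Our tools have well known origins. The continuous parameters are norming constants, changed by the method of Gelfand and Levitan \cite{GL,AM,GT1,GT2}, which was brought to exceptional polynomials in \cite{GGM2,GGMM,GGM3}. The closest precedent of Theorem \ref{t2} is the approximation of confining potentials by reflectionless ones \cite{TQR,SKRQT}; see also \cite{Ma}. Its proof uses the Krein function \cite{GS}, as is done in the approximation theory of reflectionless operators \cite{PR}. To our knowledge, the four theorems are new.

The paper is arranged as follows. Section \ref{s2} collects known facts. In Section \ref{s3} we show that changing norming constants of very high index alters the weight while hardly moving the first functions $\psi_n$. Theorem \ref{t4} is proved in Section \ref{s4}, Theorem \ref{t3} in Section \ref{s5}, and Theorems \ref{t2} and \ref{t1} in Section \ref{s6}. Section \ref{s7} shows that some features of the statements cannot be improved.

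\section{Preliminaries}\label{s2}

\subsection{Deleting eigenvalues}\label{KA}
Let $V_0$ be either $y^2$ on $\RR$ or $V_{\alpha,\beta}$ on $(0,\pi)$, with the orthonormal Hermite or Jacobi functions $\psi_n$ and eigenvalues $\lambda_n$. Let $F\subset\NN$ be a finite union of disjoint pairs $\{f,f+1\}$. By the theorem of Krein and Adler \cite{Kr,Ad}, the Wronskian $\Wr(\psi_F)$ of the $\psi_f$, $f\in F$, has no zeros in the open interval. The functions
\begin{equation}\label{crum}
\psi_n^F=\prod_{f\in F}|\lambda_n-\lambda_f|^{-1/2}\,\frac{\Wr(\psi_F,\psi_n)}{\Wr(\psi_F)},\qquad n\notin F,
\end{equation}
form an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_n$, for the potential $V_F=V_0-2(\log|\Wr(\psi_F)|)''$.

In the first case $\psi_n^F=e^{-y^2/2}P_n/\tau$, where $\tau$ is an even polynomial and the $P_n$ are exceptional Hermite polynomials \cite{Du1,GUGM}. In the second case we get an exceptional Jacobi family with parameters $\alpha+|F|$, $\beta+|F|$ \cite{Du2}. These are the standard examples of \cite{Du3}; an initial segment $\{0,\dots,j\}$ of $F$ merely shifts the classical parameters.

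\subsection{The Gelfand--Levitan kernel and the Krein function}
Let $V\in C^\infty[0,l)$, $l\le\infty$, be real and in the limit point case at $l$. Assume that $-d^2/dy^2+V$, with the Neumann condition at $0$, is nonnegative. Let $\rho$ be its spectral measure and
$$
G(z)=\int\frac{d\rho(\lambda)}{\lambda-z}=-\frac{\chi(0)}{\chi'(0)}
$$
its Weyl function, where $\chi$ is the solution with eigenvalue parameter $z$ which is square integrable at $l$. One has $\kappa G(-\kappa^2)\to1$ as $\kappa\to\infty$.

The Gelfand--Levitan theory \cite{GL,Le} provides a function $A\in C^\infty[0,2l)$ such that
\begin{equation}\label{phi}
\Phi(s):=\int\frac{1-\cos\sqrt\lambda s}{\lambda}\,d\rho(\lambda)=s+\int_0^s(s-u)A(u)\,du,\qquad 0\le s<2l,
\end{equation}
and
\begin{equation}\label{dyson}
V(y)=-2\frac{d^2}{dy^2}\log\det(1+\mathcal A_y).
\end{equation}
Here $\mathcal A_y$ is the operator on $L^2(0,y)$ with kernel $\frac12[A(s+u)+A(|s-u|)]$, and the determinant is positive. The potential $\varepsilon^2V(\varepsilon y)$ corresponds to $\varepsilon A(\varepsilon s)$.

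After rescaling $(0,y)$ to $(0,1)$, the kernel is a smooth function of $y$ with values in $C([0,1]^2)$, and the Fredholm determinant is an entire function on that space. Hence $V\in C^\ell[0,R]$ depends continuously on $A\in C^{\ell+2}[0,2R]$.

The Krein function is $\xi(\lambda)=\pi^{-1}\arg G(\lambda+i0)\in[0,1]$. It vanishes for $\lambda<0$. Below the essential spectrum it jumps from $0$ to $1$ at each Neumann eigenvalue, from $1$ to $0$ at each Dirichlet eigenvalue, and is constant in between. For $V=0$ on $[0,\infty)$ we have $A=0$ and $\xi=1/2$ on $(0,\infty)$.

\begin{lemma}\label{lxi}
Let $V_1,V_2$ be two such potentials, and assume that $\eta=\xi_1-\xi_2$ decreases faster than every power of $\lambda$. Put
$$
f_\eta(s)=\int_0^\infty\eta(\lambda)\frac{\sin\sqrt\lambda s}{\sqrt\lambda}\,d\lambda,\qquad B=\sum_{j\ge1}\frac{f_\eta^{*j}}{j!},
$$
where $*$ is convolution on $[0,\infty)$. Then $A_1=A_2+B+B*A_2$ where both sides are defined. In particular, $A_1$ depends continuously on $(A_2,f_\eta)$ in each $C^\ell[0,R]$.
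\end{lemma}

\begin{proof}
The exponential representation of Herglotz functions gives
$$
\log\frac{G_1(-\kappa^2)}{G_2(-\kappa^2)}=\int_0^\infty\frac{\eta(\lambda)\,d\lambda}{\lambda+\kappa^2}=\int_0^\infty f_\eta(s)e^{-\kappa s}ds.
$$
The Laplace transform of $\Phi$ is $G(-\kappa^2)/\kappa$. Hence $\Phi_1=\Phi_2+B*\Phi_2$, and the formula follows from (\ref{phi}). The continuity holds because convolution is a bounded bilinear map on $C^\ell[0,R]$.
\end{proof}

\subsection{A Riccati equation}
We need the following form of the Liouville--Green approximation.

\begin{lemma}\label{lric}
Assume that $q_h\to q>0$ in $C^\infty(0,\pi)$ as $h\to0^+$, and that $r_h\ge0$ solves $hr_h'+r_h^2=q_h$ on $(0,\pi)$. Then
$$
r_h=\sqrt{q_h}-\frac{hq_h'}{4q_h}+O(h^2)
$$
locally uniformly, together with all derivatives.
\end{lemma}

\begin{proof}
If $q_h\le Q^2$ on $[\theta_1,\theta_2]$, comparison gives $r_h\le Q+h/(\theta-\theta_1)$ there. So $r_h$ is locally bounded. For each $m$, solving the equation in powers of $h$ produces
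$$
Y=\sqrt{q_h}-\frac{hq_h'}{4q_h}+h^2Y_2+\dots+h^mY_m,
$$
with the $Y_j$ locally bounded with all derivatives and $hY'+Y^2-q_h=O(h^{m+1})$. The difference $e=r_h-Y$ satisfies $he'+(r_h+Y)e=O(h^{m+1})$, and $r_h+Y$ is locally bounded below by a positive constant. Integrating, $e=O(h^{m+1})$ locally. Differentiating the equation, $e^{(j)}=O(h^{m+1-j})$ for $j\le m$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\section{What can be done with the continuous parameters?}\label{s3}

\begin{definition}
We denote by $\X$ the class of exceptional Jacobi families with $\alpha,\beta\in\NN$ which satisfy the following two conditions.
\begin{enumerate}
\item[(X1)] All the integrals $\int_0^\theta\psi_j\psi_k$ are rational functions of $x=\cos\theta$.
\item[(X2)] For some constants $c,c'$ and suitable signs,
$$\pm\psi_n(\theta)=\sqrt{2/\pi}\cos((n+c)\theta+c')+o(1)$$
as $n\to\infty$, locally uniformly in $(0,\pi)$.
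\end{enumerate}
\end{definition}

The classical families with $\alpha,\beta\in\NN$ belong to $\X$, by Darboux's formula \cite[Theorem 8.21.8]{Sz}. So do their transforms (\ref{crum}). Indeed, the quotient of Wronskians is a fixed monic differential operator of even order $|F|$ applied to $\psi_n$. Hence $\psi_n^F=(-1)^{|F|/2}\psi_n+o(1)$, which gives (X2). That operator is a product of Darboux steps $u\mapsto\hat u=u'-u\varphi'/\varphi$, and
$$
\hat u\hat v=(u\hat v)'+(\lambda_v-\lambda_\varphi)uv,
$$
where $\lambda_v,\lambda_\varphi$ are the eigenvalues of $v,\varphi$. At each step $uv$ and $\hat v/v$ are both $\sin\theta$ times a rational function of $x$. So $u\hat v$ is rational, and (X1) follows by induction.

Fix a family in $\X$ and a real sequence $t=(t_n)$ with finite support $J$. Let $\psi$ be the column $(\psi_j)_{j\in J}$, and put
$$
T=\diag(t_j)_{j\in J},\qquad\Gamma(\theta)=\int_0^\theta\psi\psi^\top,\qquad\Delta_t(\theta)=\det(1+T\Gamma(\theta)).
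$$
If $\T=\sum_nt_n\langle\cdot,\psi_n\rangle\psi_n$ and $\T_\theta$ is its compression to $L^2(0,\theta)$, then $\Delta_t(\theta)=\det(1+\T_\theta)$. The next lemma is essentially known \cite{AM,GT1,GGM2,GGM3}. We prove it in the form in which it will be used.

\begin{lemma}\label{ldef}
Assume that $t_n\ge-1$ for all $n$.
\begin{enumerate}
\item $\Delta_t>0$ on $[0,\pi)$, and $\mathcal V-2(\log\Delta_t)''$ is the potential of a family in $\X$. Its parameters are $\alpha$ and some $\tilde\beta\ge\beta$, and its eigenvalues are the $\lambda_n$ with $t_n\ne-1$.
\item If $t_n>-1$ for all $n$, then $\tilde\beta=\beta$ and the new weight is $W/\Delta_t^2$.
\item If the $P_n$ have no common zero, the same is true of the new polynomials for a dense set of $t\in(-1,\infty)^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: the new basis.} We have $1+\T\ge0$, and the kernel of $1+\T$ consists of analytic functions. So $1+\T_\theta$ is positive definite for $\theta<\pi$, and also for $\theta=\pi$ if all $t_n>-1$. Put
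\begin{equation}\label{X}
M=(1+T\Gamma)^{-1}T,\qquad S_f=\int_0^\theta\psi f,\qquad Xf=f-\psi^\top MS_f.
\end{equation}
The Gelfand--Levitan formula \cite{GL,GT1} states that $X\psi_n$ solves the equation with potential $\mathcal V-2(\log\Delta_t)''$ and eigenvalue $\lambda_n$. Differentiation, using $M'=-M\psi\psi^\top M$, shows that
\begin{equation}\label{gram}
\int_0^\theta Xf\,Xg=\int_0^\theta fg-S_f^\top MS_g=\langle(1+\T_\theta)^{-1}f,g\rangle_{L^2(0,\theta)}.
\end{equation}
For $\theta<\pi$, the operator $X-1$ is of Volterra type on $L^2(0,\theta)$. So $X$ is invertible there, and $X(1+\T_\theta)X^*=1$. Hence the functions $\tilde\psi_n=\sqrt{1+t_n}\,X\psi_n$, $t_n\neq-1$, satisfy $\sum_n|\langle g,\tilde\psi_n\rangle|^2=\|g\|^2$ for all $g\in L^2(0,\theta)$. Also by (\ref{gram}),
$$
\int_0^\theta(X\psi_n)^2=\sup_{f\in L^2(0,\theta)}\big(2\langle f,\psi_n\rangle-\langle(1+\T)f,f\rangle\big)\longrightarrow\frac1{1+t_n}\qquad(\theta\to\pi).
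$$
The $\tilde\psi_n$ are thus unit vectors satisfying Parseval's identity, and so they form an orthonormal basis.

\textit{Step 2: it comes from polynomials.} By (X1), $\tau\Delta_t=(1+x)^d\tilde\tau$, where $d\in\NN$ and $\tilde\tau$ is rational without zeros or poles in $[-1,1]$. If all $t_n>-1$, then $d=0$. The new potential is (\ref{pot}) with $\tilde\tau$ and $\tilde\beta=\sqrt{\beta^2+4d}$ in place of $\tau$ and $\beta$. Moreover $\tilde\psi_n$ is $\sqrt{(1-x)^\alpha(1+x)^\beta\sin\theta}$ times a rational function.

The exponents of the new equation are $1/4\pm\alpha/2$ at $x=1$ and $1/4\pm\tilde\beta/2$ at $x=-1$. Neither $\alpha$ nor $\tilde\beta$ lies in $(0,1)$, so square integrability selects the larger exponents. Therefore $\tilde\beta-\beta$ is an even integer and
$$
\tilde\psi_n=\sqrt{(1-x)^\alpha(1+x)^{\tilde\beta}\sin\theta}\;R_n(x),
$$
with $R_n$ rational and finite at $\pm1$. If $\tilde\tau$ and $R_n$ have orders $m$ and $r$ at a point $z\ne\pm1$, the indicial equation reads $r(r-1)=2m$. Hence $m\ge0$ and $m+r=r(r+1)/2\ge0$. So $\tilde\tau$ and $\tilde P_n=\tilde\tau R_n$ are polynomials.

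By (\ref{eig}), $\deg\tilde P_n-\deg P_n$ is constant for large $n$, so only finitely many degrees are missing. Condition (X1) follows from (\ref{gram}). Condition (X2) holds because $S_{\psi_n}\to0$ uniformly as $n\to\infty$. This proves parts 1 and 2.

\textit{Step 3: common zeros.} The polynomial $Q_n=\tilde P_n/\sqrt{1+t_n}$ depends polynomially on $t$. For $j\in J$, $X\psi_j$ is the $j$-th entry of $\psi^\top(1+T\Gamma)^{-1}$, so by Cramer's rule $Q_j$ does not depend on $t_j$. Switch on the parameters one at a time. When $t_j$ varies, a common zero must be one of the finitely many zeros of $Q_j$. If there is no common zero for $t_j=0$, there is then none for all but finitely many values of $t_j$.
\end{proof}

We now let $J$ move off to infinity.

\begin{definition}
We denote by $\G$ the set of positive functions $g\in C[0,\pi]$ with the following property. For each family in $\X$ there is a sequence of families in $\X$, with the same parameters and eigenvalues, such that
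$$
\frac{W_k(\cos\theta)}{W(\cos\theta)}\to g(\theta)\ \text{ uniformly},\qquad\psi_{k,n}\to\psi_n\ \text{ locally uniformly for each }n,
$$
and whose polynomials have no common zero if the original ones have none.
\end{definition}

The set $\G$ contains the positive constants. By a diagonal argument, it is closed under products and under uniform limits which are positive.

\begin{lemma}\label{lmult}
The set $\G$ contains
\begin{enumerate}
\item $Q^{-2}$, for every real polynomial $Q(\theta)$ with all its zeros in $\RR\setminus[0,\pi]$;
\item $e^h$, for every $h\in C^2[0,\pi]$ with $h''(\theta)=h''(\pi-\theta)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\diag(s_0,\dots,s_r)$, with $s_j>-1$. Take $t_{k+j}=s_j$ for $0\le j\le r$, and $t_n=0$ otherwise. By (X2) and the Riemann--Lebesgue lemma, as $k\to\infty$,
$$
\int_0^\theta\psi_{k+i}\psi_{k+j}\to K_{ij}(\theta):=\frac{\sin(i-j)\theta}{\pi(i-j)},\qquad K_{ii}(\theta):=\frac\theta\pi .
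$$
This holds uniformly on the whole of $[0,\pi]$, because the integral of $\psi_k^2$ outside $[\delta,\pi-\delta]$ tends to $2\delta/\pi$. For fixed $n$, in (\ref{X}) we have $S_{\psi_n}\to0$ uniformly, while $M$ and $\psi$ stay locally bounded. So $X\psi_n\to\psi_n$ locally uniformly. Lemma \ref{ldef} now gives
\begin{equation}\label{sine}
\det(1+sK(\theta))^{-2}\in\G .
\end{equation}
For $r=0$ this function is $(1+s_0\theta/\pi)^{-2}$, and part 1 follows by taking products. Taking limits, $e^{c\theta}\in\G$ for every real $c$.

Now let the $s_j$ be arbitrary real numbers. Apply (\ref{sine}) $m$ times with $s/\sqrt m$ and $m$ times with $-s/\sqrt m$. We get $\det(1-(sK)^2/m)^{-2m}\in\G$ for large $m$. In the limit, $e^{h_s}\in\G$, where $h_s=2\tr(sK)^2$. A direct calculation gives
$$
h_s''(\theta)=\frac4{\pi^2}\sum_{j,k}s_js_k\cos2(j-k)\theta=\frac4{\pi^2}\Big|\sum_js_je^{2\mathrm ij\theta}\Big|^2.
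$$
So $h_s''$ can be the square of any real polynomial in $\cos2\theta$. If $h$ is as in part 2, then $\sqrt{h''}$ is a continuous function of $\cos2\theta$. By the Weierstrass theorem, $h$ is a uniform limit of functions $h_s+c\theta+c'$.
\end{proof}

\section{Exceptional Hahn families with a prescribed measure}\label{s4}

In this section we prove Theorem \ref{t4}. For a positive integer $\alpha$ put
$$
w(x)=\binom{x+\alpha}{\alpha},\qquad B(x)=(x+\alpha+1)(x-N),\qquad C(x)=x(x-N-1).
$$
Then $w(x)B(x)=w(x+1)C(x+1)$. The Hahn operator $\D=B\Sh_1-(B+C)\Sh_0+C\Sh_{-1}$ has, for every $n\in\NN$, a polynomial eigenfunction $p_n$ of degree $n$, with eigenvalue $\ell_n=n(n+\alpha+1)$. We take $p_0,\dots,p_N$ orthonormal for $\sum_{x=0}^Nw(x)\delta_x$.

Let $p$ be the column $(p_0,\dots,p_N)$ and $T=\diag(t_0,\dots,t_N)$, with $t_j>-1$. For a polynomial $f$, the sums
$$
\Gamma(x)=\sum_{y=0}^{x-1}p(y)p(y)^\top w(y),\qquad S_f(x)=\sum_{y=0}^{x-1}p(y)f(y)w(y)
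$$
are polynomials in $x$. Define
$$
\Omega=\det(1+T\Gamma),\quad M=(1+T\Gamma)^{-1}T,\quad Xf=f-p^\top MS_f,\quad P_n=\Omega\,Xp_n .
$$
Then $\Omega$ and $P_n$ are polynomials, $\Omega(0)=1$, and $\Omega>0$ on $\{0,\dots,N+1\}$.

\begin{lemma}\label{lhahn}
The $P_n$ are eigenfunctions of an operator of the form (\ref{dop}), with eigenvalues $\ell_n$. For large $n$, $\deg P_n=\deg\Omega+n$. Moreover
\begin{equation}\label{dorth}
\sum_{x=0}^N\frac{P_i(x)P_j(x)w(x)}{\Omega(x)\Omega(x+1)}=\frac{\delta_{ij}}{1+t_j},\qquad0\le i,j\le N.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: orthogonality.} Put $\tilde w(x)=w(x)\Omega(x)/\Omega(x+1)$. The formulas for a perturbation of rank one give
$$
\frac{\Omega(x+1)}{\Omega(x)}=1+wp^\top Mp,\qquad M(x+1)=M-\tilde wMpp^\top M,
$$
with the right hand sides evaluated at $x$. By induction on $x$, as long as $\Omega$ does not vanish,
\begin{equation}\label{dgram}
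\sum_{y<x}Xf\,Xg\,\tilde w=\sum_{y<x}fg\,w-S_f(x)^\top M(x)S_g(x).
\end{equation}
Since $\Gamma(N+1)=1$, the case $x=N+1$ gives (\ref{dorth}).

\textit{Step 2: the difference equation.} Assume first that all $t_j\ge0$, so that $\Omega>0$ on $\NN$. Regard $X$ and $\D$ as matrices indexed by $\NN$. The matrix $X$ is lower triangular with unit diagonal. Let $\T$ be the matrix with entries $p(x)^\top Tp(y)w(y)$. Let $X^\dagger$ be the adjoint of $X$, with weight $w$ on the source and $\tilde w$ on the target. As in Lemma \ref{ldef}, (\ref{dgram}) says that $X^{-1}=(1+\T)X^\dagger$.

The matrix $\D(1+\T)$ is symmetric for $w$. Hence $X\D X^{-1}=X\D(1+\T)X^\dagger$ is symmetric for $\tilde w$; all the sums involved are finite. Its entries vanish above the first superdiagonal, where they equal $B(x)$. It is therefore tridiagonal, and
\begin{equation}\label{conj}
X\D X^{-1}=B\Sh_1+h_0\Sh_0+\tilde C\Sh_{-1},\qquad\tilde C(x)=C(x)\frac{\Omega(x-1)\Omega(x+1)}{\Omega(x)^2}.
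\end{equation}
Here $h_0(x)=-B(x)-C(x)+k(x)-k(x-1)$, where
$$
k(x)=B(x)w(x)\,p(x+1)^\top M(x+1)p(x).
$$
Conjugating by $\Omega$ we obtain (\ref{dop}). The resulting equation for $P_n$ is an identity between rational functions of $x$ and $t$. So it holds whenever $t_j>-1$.

\textit{Step 3: the degrees.} If $Xf=0$, then $v=MS_f$ satisfies $(1+T\Gamma(x+1))v(x)=TS_f(x+1)$, that is, $v(x+1)=v(x)$. As $v$ is rational and $v(0)=0$, we get $v=0$ and $f=0$. So $f=Xp_n$ is a nonzero rational function, of some degree $d_n\ge-\deg\Omega$. By (\ref{conj}),
$$
B\Big(\frac{f(x+1)}{f(x)}-1\Big)+\tilde C\Big(\frac{f(x-1)}{f(x)}-1\Big)=\ell_n-(B+h_0+\tilde C).
$$
The left hand side tends to $d_n(d_n+\alpha+1)$ as $x\to\infty$. Hence the number $(2d_n+\alpha+1)^2-(2n+\alpha+1)^2$ does not depend on $n$. This forces $d_n=n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
On $\{0,\dots,N\}$, the operator (\ref{dop}) is diagonally similar to a symmetric Jacobi matrix with eigenvalues $\ell_0,\dots,\ell_N$. The squares of its off-diagonal entries are
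\begin{equation}\label{off}
B(x)C(x+1)\frac{\Omega(x)\Omega(x+2)}{\Omega(x+1)^2},\qquad0\le x<N.
\end{equation}
By (\ref{dorth}), the squares of the first components of its normalized eigenvectors are
\begin{equation}\label{first}
\frac{(1+t_j)p_j(0)^2}{\Omega(1)},\qquad\text{where }\ \Omega(1)=\sum_j(1+t_j)p_j(0)^2.
\end{equation}

Define positive numbers $O_0,\dots,O_{N+1}$ by $O_0=1$ and $O_xO_{x+1}=\sqrt\alpha\,w(x)\omega_0/\omega_x$. As $\alpha\to\infty$, $O_x$ has exact order $\alpha^{x/2}$. Let $a_x>0$ be such that $a_x^2$ is (\ref{off}) with $O$ in place of $\Omega$. Then $a_x=O(\sqrt\alpha)$.

We claim that for large $\alpha$ there is a Jacobi matrix $\mathcal J$ with off-diagonal entries $a_x$ and eigenvalues $\ell_0,\dots,\ell_N$. Indeed, $a_x/\alpha\to0$ and $\ell_j/\alpha\to j$. At the matrix $\diag(0,1,\dots,N)$, the Jacobian matrix of the eigenvalues with respect to the diagonal entries is the identity. So the implicit function theorem provides the diagonal of $\mathcal J/\alpha$.

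Let $m_j>0$ be the squares of the first components of the normalized eigenvectors of $\mathcal J$, and choose $1+t_j=\sqrt\alpha\,m_j/p_j(0)^2$. Then $\Omega(1)=\sqrt\alpha=O_1$, and the numbers (\ref{first}) are the $m_j$. The eigenvalues and these numbers determine a Jacobi matrix up to the signs of its off-diagonal entries. Hence (\ref{off}) equals $a_x^2$, and recursively $\Omega(x)=O_x$ for $0\le x\le N+1$. It remains to multiply $\Omega$ by a constant, which does not change (\ref{dop}).
\end{proof}

\section{Exceptional Jacobi families with almost any weight}\label{s5}

\subsection{Uniform and mean approximation}
The idea is that the Jacobi weight, as a function of $\theta$, has only real zeros. It can therefore be cancelled by means of Lemma \ref{lmult}, and a slightly inexact cancellation leaves any factor we like.

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{t3}]
Part 2 follows from part 1, and by symmetry we may assume that $\omega(1)=0$.

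The functions $1/(\theta+2\pi j)$, $j\ge1$, span a dense subspace of $C[0,\pi]$. Indeed, the Cauchy transform of a measure which annihilates them has zeros accumulating at $\infty$, so all the moments of the measure vanish. Given $\epsilon>0$, we can thus find
$$
g(\theta)=\sum_{j=1}^r\frac{c_j}{\theta+2\pi j}\qquad\text{with}\qquad|e^{g(\theta)}-\omega(\cos\theta)|<\epsilon\ \text{ on }[0,\pi].
$$
The function
$$
E_\alpha(\theta)=\prod_{j=1}^r\Big(1-\frac{c_j}{2\alpha(\theta+2\pi j)}\Big)^{-2\alpha}
$$
tends to $e^g$ uniformly as $\alpha\to\infty$. Fix an integer $\alpha>\max|c_j|$ with $|E_\alpha-\omega|<\epsilon$. For $\delta>0$ put
$$
Q(\theta)=\Big[(\theta+\delta)\,\frac{\sin(\theta/2)}{\theta}\prod_{j=1}^r\frac{\theta+2\pi j-c_j/(2\alpha)}{\theta+2\pi j}\Big]^\alpha .
$$
By Euler's product for the sine, $Q$ is a uniform limit on $[0,\pi]$ of polynomials with all their zeros in $\RR\setminus[0,\pi]$. It is also positive there. So $2^{-\alpha}Q^{-2}\in\G$.

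Apply this to the classical weight $(1-x)^\alpha=2^\alpha\sin^{2\alpha}(\theta/2)$. It follows that $\chi_\delta E_\alpha$, where $\chi_\delta=(\theta/(\theta+\delta))^{2\alpha}$, is a uniform limit of weights of exceptional families without common zeros. Finally $|\chi_\delta E_\alpha-\omega|<\epsilon+(1-\chi_\delta)\omega$. The last term tends to $0$ uniformly with $\delta$, because $\omega$ vanishes at $\theta=0$.
\end{proof}

\subsection{Approximation with all derivatives}
The weights just constructed oscillate rapidly, so part 3 needs a different argument. Let $\alpha\ge1$ be an integer, let $\beta=1$, and let $H=-d^2/d\theta^2+V_{\alpha,1}$. Both endpoints are in the limit point case, and $\lambda_n=(n+1+\alpha/2)^2$.

For $a,b<\lambda_0$, let $\varphi_a$ and $\chi_b$ be solutions with eigenvalue parameters $a$ and $b$ which are square integrable at $0$ and at $\pi$, respectively. Take two finite lists $(a_i)$, $(b_i)$ of the same length, whose entries are all distinct and less than $\lambda_0$. Put
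$$
t(\lambda)=\prod_i\frac{\lambda-a_i}{\lambda-b_i}-1=\sum_j\frac{\gamma_j}{\lambda-b_j},\qquad\T=t(H).
$$
The operator $\T$ is of trace class and $\inf_n(1+t(\lambda_n))>0$. As before, $\T_\theta$ is the compression of $\T$ to $L^2(0,\theta)$. Infinitely many norming constants are now being changed. We first compute the determinant, and then show that finitely many suffice to approximate it.

\begin{lemma}\label{ldet}
Up to a nonzero constant factor, $\det(1+\T_\theta)$ equals $\det\K(\theta)$, where
$$
\K_{ij}=\frac{\varphi_{a_i}\chi_{b_j}'-\varphi_{a_i}'\chi_{b_j}}{a_i-b_j}.
$$
\end{lemma}

\begin{proof}
Note that $\K_{ij}'=\varphi_{a_i}\chi_{b_j}$. Normalize $\chi_b$ so that $(H-b)^{-1}$ has kernel $\varphi_b(\min(y,z))\chi_b(\max(y,z))$. For $y\le\theta$, Green's formula gives
$$
(H-b_j)^{-1}\big(\varphi_{a_i}1_{(0,\theta)}\big)(y)=\frac{\varphi_{a_i}(y)}{a_i-b_j}+\K_{ij}(\theta)\varphi_{b_j}(y).
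$$
Since $t(a_i)=-1$, we get $(1+\T_\theta)\varphi_{a_i}=\sum_j\K_{ij}(\theta)\gamma_j\varphi_{b_j}$. The $\varphi_{a_i}$ are linearly independent and $1+\T_\theta$ is invertible, so $\K(\theta)$ is invertible.

The kernel of $\T$ is continuous, and $\T(y,\theta)=\sum_j\gamma_j\varphi_{b_j}(y)\chi_{b_j}(\theta)$ for $y\le\theta$. The classical formula for the derivative of a Fredholm determinant with respect to an endpoint then yields
$$
\frac{d}{d\theta}\log\det(1+\T_\theta)=\big[(1+\T_\theta)^{-1}\T(\cdot,\theta)\big](\theta)=\sum_{i,j}\chi_{b_j}(\K^{-1})_{ji}\varphi_{a_i}=\tr(\K^{-1}\K').
$$
The last expression is the logarithmic derivative of $\det\K$.
\end{proof}

\begin{lemma}\label{lclos}
The function $\det(1+\T_\theta)$ is a limit in $C^\infty(0,\pi)$ of determinants $\Delta_s$, where the sequences $s$ have finite support and $s_n>-1$.
\end{lemma}

\begin{proof}
Fix a compact interval $K\subset(0,\pi)$ and $\ell\in\NN$. Choose diffeomorphisms $\sigma_\theta$ of $(0,\pi)$, depending smoothly on $\theta\in K$, equal to the identity outside a fixed compact set, and with $\sigma_\theta(\pi/2)=\theta$. Let $U_\theta f=\sqrt{\sigma_\theta'}\,f\circ\sigma_\theta$, which is unitary. For a trace class operator $S$ write $\hat S(\theta)=U_\theta SU_\theta^{-1}$. Then
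$$
\det(1+S_\theta)=\det(1+\hat S(\theta)\Pi),
$$
where $\Pi$ is the fixed projection onto $L^2(0,\pi/2)$.

Let $\mathcal B$ be the Banach algebra of $C^\ell$ maps from $K$ to the trace class. Let $E_n$ be the eigenprojections of $H$, and $R(z)=(H-z)^{-1}$. We claim that $\hat R(z)$ lies in the closed span of the $\hat E_n$ in $\mathcal B$.

We have $U_\theta HU_\theta^{-1}=H+B_\theta$, where $B_\theta$ is a differential operator of order at most two, with smooth coefficients supported in a fixed compact set. So $B_\theta$ is a smooth function of $\theta$ with values in the bounded operators from the domain of $H$ to $L^2$. The derivatives of $\hat R(z)$ in $\theta$ are sums of products $\hat RB^{(j_1)}\hat R\cdots B^{(j_m)}\hat R$. Therefore
\begin{equation}\label{res}
\|\hat R(z)\|_{\mathcal B}\le C\Big(1+\sup_n\frac{\lambda_n}{|\lambda_n-z|}\Big)^\ell\sum_n\frac1{|\lambda_n-z|}.
\end{equation}
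By the resolvent identity, $\hat R$ is a meromorphic function with values in $\mathcal B$. Its poles $\lambda_n$ are simple, with residues $-\hat E_n$.

Let $\Lambda\in\mathcal B^*$ annihilate all the $\hat E_n$. Then $\Lambda(\hat R(z))$ is entire. By (\ref{res}) it grows polynomially on the circles $|z|=(\lambda_n+\lambda_{n+1})/2$, so it is a polynomial. Again by (\ref{res}), it tends to $0$ as $z\to-\infty$. Hence it vanishes, and the claim follows from the Hahn--Banach theorem.

So $\hat\T$ is a limit in $\mathcal B$ of finite sums $\sum s_n\hat E_n$. Taking self-adjoint parts, we may assume that the $s_n$ are real. They tend to $t(\lambda_n)$ uniformly in $n$, so eventually $s_n>-1$ for all $n$. Since the determinant is an entire function on the trace class, $\Delta_s\to\det(1+\T_\theta)$ in $C^\ell(K)$.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{t3}]
Fix $K$ and $\ell$ as above; all limits are taken in $C^\ell(K)$. Put $w=(1-x)^\alpha(1+x)$. By Lemmas \ref{ldef}, \ref{ldet} and \ref{lclos}, every positive multiple of $w/(\det\K)^2$ is a limit of weights of exceptional families without common zeros. So it is enough to show that the functions
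\begin{equation}\label{goal}
\frac{d}{d\theta}\log\frac{w}{(\det\K)^2}
\end{equation}
are dense in $C^\ell(K)$.

Let $\nu_1,\dots,\nu_r$ be distinct positive numbers and $c_1,\dots,c_r$ nonzero real numbers. We index the two lists by $-1,0,1,\dots,r$, and for large $\alpha$ and $\kappa$ we take
\begin{align*}
a_{-1}&=-9\kappa^2,&a_0&=\alpha^2/4,&a_j&=-\alpha^2\nu_j,\\
b_{-1}&=-4\kappa^2,&b_0&=-\kappa^2,&b_j&=a_j-\alpha c_j\qquad(1\le j\le r).
\end{align*}
Write $\varphi_i,\chi_j$ for $\varphi_{a_i},\chi_{b_j}$. Explicitly, $\varphi_0=\sin^{\alpha+1/2}(\theta/2)\cos^{-1/2}(\theta/2)$. All the other parameters are negative and $V_{\alpha,1}>0$. So the other $\varphi_i$ and all the $\chi_j$ may be taken positive, and they are convex; the $\varphi_i$ increase and the $\chi_j$ decrease. Lemma \ref{lric} therefore applies to $h\varphi_i'/\varphi_i$ and, after a reflection, to $-h\chi_j'/\chi_j$. We have
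$$
\K_{ij}=\varphi_i\chi_jm_{ij},\qquad m_{ij}=\frac{\chi_j'/\chi_j-\varphi_i'/\varphi_i}{a_i-b_j}.
$$

\textit{Step 1: $\kappa\to\infty$ with $\alpha$ fixed.} By Lemma \ref{lric} with $h=1/\kappa$, the logarithmic derivatives of $\varphi_{-1},\chi_{-1},\chi_0$ are $3\kappa,-2\kappa,-\kappa$, up to $O(1/\kappa)$. Their sum tends to $0$. Multiply the columns $-1$ and $0$ of $(m_{ij})$ by $\kappa$. Then row $-1$ tends to $(1,\frac12,0,\dots,0)$, and row $i\ge0$ tends to $(-\frac12,-1,m_{i1},\dots,m_{ir})$. Hence
$$
\kappa^2\det(m_{ij})\to-\tfrac34Z,\qquad Z=\det(1,m_{i1},\dots,m_{ir})_{0\le i\le r}.
$$
Provided that $Z$ has no zeros in $K$, the function (\ref{goal}) thus tends to
\begin{equation}\label{goal2}
\frac{d}{d\theta}\log\frac{w}{\varphi_0^2}-2\frac{d}{d\theta}\log\Big|Z\prod_{j=1}^r\varphi_j\chi_j\Big|.
\end{equation}
The first term does not depend on $\alpha$, since $w/\varphi_0^2$ is a constant multiple of $\cos^3(\theta/2)/\sin(\theta/2)$.

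\textit{Step 2: $\alpha\to\infty$.} Put $v=1/(4\sin^2(\theta/2))$ and $k_j=\sqrt{v+\nu_j}$. By Lemma \ref{lric} with $h=1/\alpha$, we have $\varphi_j'/\varphi_j=\alpha(k_j+o(1))$ and $\chi_j'/\chi_j=-\alpha(k_j+o(1))$ for $j\ge1$. Also $\varphi_0'/\varphi_0=O(\alpha)$. So, for $j\geq1$,
$$
m_{jj}\to-2k_j/c_j,\qquad m_{ij}\to0\quad(i\ge0,\ i\ne j).
$$
Therefore $Z/\prod_jm_{jj}\to1$. In particular, $Z$ has no zeros in $K$ for large $\alpha$. Since $\K_{jj}'/\K_{jj}=1/m_{jj}$, the second term of (\ref{goal2}), with its sign, tends to
$$
\sum_{j=1}^r\frac{c_j}{\sqrt{v+\nu_j}}.
$$

\textit{Step 3: these sums are dense in $C^\ell(K)$.} If a functional annihilates $(v+\nu)^{-1/2}$ for all $\nu>0$, expansion in powers of $1/\nu$ shows that it annihilates every power of $v$. Since $v'\ne0$ on $K$, the polynomials in $v$ are dense in $C^\ell(K)$.
\end{proof}

\section{Sturm--Liouville problems as limits of exceptional families}\label{s6}

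\subsection{Even potentials}
Let $V_0$ be either $y^2$ on $\RR$, with $\lambda_n=2n+1$, or $V_{1,1}(\pi/2-y)=3/(4\cos^2y)$ on $(-\pi/2,\pi/2)$, with $\lambda_n=(n+3/2)^2$. For $F$ as in Section \ref{KA}, put $V_{\varepsilon,F}(y)=\varepsilon^2V_F(\varepsilon y)$. This potential is even. Its eigenvalues are the levels $\varepsilon^2\lambda_n$, $n\notin F$, and the corresponding eigenfunctions have parity $(-1)^n$.

\begin{lemma}\label{leven}
Let $U\in C^\infty(\RR)$ be real, even, and equal to a constant $E$ outside a compact set. Assume that $-d^2/dy^2+U$ has at least $n+1$ eigenvalues below $E$, the lowest ones being $0<e_0<\dots<e_n$. Let $\delta,R>0$ and $\ell\in\NN$. For every sufficiently small $\varepsilon$ there is a set $F$, with $\varepsilon|F|>R$, such that
$$
\|V_{\varepsilon,F}-U\|_{C^\ell[-R,R]}<\delta
$$
and the first $n+1$ eigenvalues of $V_{\varepsilon,F}$ are within $\delta$ of $e_0,\dots,e_n$.
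\end{lemma}

\begin{proof}
We restrict all the potentials to $y\ge0$. Let $\xi$ and $\xi_{\varepsilon,F}$ be the Krein functions of $U$ and $V_{\varepsilon,F}$.

\textit{Step 1: $\eta=\xi-1/2$ decreases rapidly.} For $\lambda=E+k^2$, $k>0$, let $u$ be the solution equal to $e^{\mathrm iky}$ for large $y$. Since $U$ is even,
$$
u(y)=a\,\overline{u(-y)}+b\,u(-y),
$$
where $a,b$ are the scattering coefficients. As $U-E\in C_c^\infty(\RR)$, $b$ decreases faster than every power of $k$ \cite{DT}. At $y=0$ we get $(1-b)u=a\bar u$ and $(1+b)u'=-a\bar u'$. Since $G(\lambda+i0)=-u(0)/u'(0)$, this gives
$$
e^{2\pi\mathrm i\eta}=-\frac{G}{\bar G}=\frac{1+b}{1-b}.
$$
As $|\eta|\le1/2$, the assertion follows.

We apply Lemma \ref{lxi} twice: to $U$ and the zero potential, and to $V_{\varepsilon,F}$ and $V_{\varepsilon,\emptyset}$. By scaling, the function $A$ of $V_{\varepsilon,\emptyset}$ tends to $0$ in $C^{\ell+2}[0,2R]$ with $\varepsilon$. In view of (\ref{dyson}), the estimate for the potentials will hold once $f_{\eta_\varepsilon}$ is close enough to $f_\eta$ in $C^{\ell+2}[0,2R]$, where $\eta_\varepsilon=\xi_{\varepsilon,F}-\xi_{\varepsilon,\emptyset}$.

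\textit{Step 2: a step function.} Choose $\Lambda_0\in(e_n,E)$ below any further eigenvalue. On $[0,\Lambda_0]$, the function $\xi$ takes only the values $0$ and $1$, and it jumps exactly at $e_0,\dots,e_n$. Take a large $\Lambda>\max(\Lambda_0,R^2)$ and a fine partition of $[\Lambda_0,\Lambda]$. In each cell, replace $\xi$ by the characteristic function of a subinterval, keeping the same integral. Beyond $\Lambda$, replace $\xi$ by $1/2$. Call the result $\tilde\xi$.

By Step 1, and by the uniform continuity of $\sin(\sqrt\lambda s)/\sqrt\lambda$ and its derivatives on compact sets, $f_{\tilde\xi-1/2}$ is as close to $f_\eta$ in $C^{\ell+2}[0,2R]$ as we wish. On $[0,\Lambda]$, $\tilde\xi$ is almost everywhere the characteristic function of a set $\bigcup_{j=0}^{m}(z_{2j},z_{2j+1})$, where
$$
0<z_0<z_1<\dots<z_{2m+1}\le\Lambda,\qquad z_j=e_j\ \text{ for }j\le n.
$$

\textit{Step 3: the set $F$.} For each $j$, keep the highest level $\varepsilon^2\lambda_i\le z_j$ with $i\equiv j\pmod2$. Keep also the first level of even index above $\Lambda$, and all the following ones. Let $F$ consist of the remaining indices.

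The spacing of the levels in a bounded interval tends to $0$ with $\varepsilon$. So for small $\varepsilon$ the kept indices alternate in parity, beginning with an even one, and $F$ is a union of disjoint pairs $\{f,f+1\}$. As $\varepsilon\to0$, the first $n+1$ kept levels tend to $e_0,\dots,e_n$, and $\liminf\varepsilon|F|\ge\sqrt\Lambda>R$.

By the description of the jumps of a Krein function, $\xi_{\varepsilon,F}\to\tilde\xi$ in $L^1(0,\Lambda)$. Also $\xi_{\varepsilon,\emptyset}\to1/2$ weakly on $(0,\Lambda)$, since the ratio of consecutive gaps between the $\lambda_i$ tends to $1$. Finally, $\eta_\varepsilon$ vanishes beyond $\Lambda+o(1)$. Hence $f_{\eta_\varepsilon}\to f_{\tilde\xi-1/2}$ in $C^{\ell+2}[0,2R]$.
\end{proof}

\subsection{Approximation of the operator}
Convergence of the eigenfunctions will be automatic. Put $\phi_n=\sqrt\omega\,u_n$. All functions are extended by zero to $\RR$.

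\begin{lemma}\label{leig}
Let $V_k$ be smooth potentials on intervals $I_k$ which eventually contain each compact subset of $I$. Assume that $L^2(I_k)$ has an orthonormal basis of real eigenfunctions $\phi_{k,n}$, with increasing eigenvalues $\mu_{k,n}$. If $V_k\to V$ in $C^\infty(I)$ and $\mu_{k,n}\to\mu_n$ for each $n$, then, with suitable signs, $\phi_{k,n}\to\phi_n$ in $L^2(\RR)$ and in $C^\infty(I)$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the closed quadratic form of $-d^2/dy^2+V$. For $f\in C_c^\infty(I)$ and large $k$, Parseval's identity gives $\int(f'^2+V_kf^2)=\sum_j\mu_{k,j}\langle f,\phi_{k,j}\rangle^2$. Hence
$$
\liminf_k\sum_{j\le n}(\mu_{n+1}-\mu_j)\langle f,\phi_{k,j}\rangle^2\ge\mu_{n+1}\|f\|^2-\mathcal Q(f).
$$
Since $C_c^\infty(I)$ is a form core, this also holds for $f=\phi_n$. If $\phi_{k,j}\to\phi_j$ in $L^2$ for $j<n$, it follows that $|\langle\phi_n,\phi_{k,n}\rangle|\to1$. This proves the convergence in $L^2$ by induction. The differential equation turns it into convergence in $C^\infty(I)$.
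\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\textit{Step 1: a double well.} Exhaust $I$ by compact intervals $K_k$. By the min-max principle, the $j$-th Dirichlet eigenvalue of $V$ on $K_k$ tends to $\mu_j$. Choose $R_k\ge1$ with $K_k'=K_k+R_k\subset(0,\infty)$. Take an even function $v\in C_c^\infty(\RR)$ with $v(y+R_k)=V(y)$ on $K_k$. Take also an even smooth function $b\ge0$ which vanishes exactly on $\pm K_k'$ and equals $1$ outside a compact set. Put $U=v+Eb$.

As $E\to\infty$, the $j$-th min-max values of both the Neumann and the Dirichlet problem for $U$ on $(0,\infty)$ tend to the $j$-th Dirichlet eigenvalue on $K_k'$. Indeed, they are at most that eigenvalue, so for large $E$ they are eigenvalues below $E$. The corresponding normalized eigenfunctions are bounded in $H^1$ and satisfy $\int b\phi^2=O(1/E)$. Along a subsequence they converge in $L^2$ to orthonormal elements of $H^1_0(K_k')$, which gives the opposite inequality.

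We take $E$ large and apply Lemma \ref{leven}. We obtain $\varepsilon_k$ and $F_k$ such that
\begin{equation}\label{dw}
\varepsilon_kR_k\to0,\qquad\varepsilon_k|F_k|\to\infty,\qquad V_{\varepsilon_k,F_k}(y+R_k)\to V(y)\ \text{ in }C^\infty(I),
\end{equation}
and such that the eigenvalues number $2j$ and $2j+1$ of $V_{\varepsilon_k,F_k}$ both tend to $\mu_j$.

\textit{Step 2: Hermite and Laguerre families.} Take $V_0=y^2$. The odd functions (\ref{crum}) have the form $ye^{-y^2/2}P(y^2)/\tau_1(y^2)$, with $P,\tau_1$ polynomials. In the variable $x=y^2$, the $P$ form an exceptional Laguerre family with weight $x^{1/2}e^{-x}/\tau_1(x)^2$. Its potential is $V_F$ on $(0,\infty)$. So Step 1 and Lemma \ref{leig} prove the Laguerre case.

If $I=-I$ and $V$ is even, repeat Step 1 on the whole line, with $K_k=-K_k$ and without translating. This proves the Hermite case.

\textit{Step 3: Jacobi families.} Take $V_0=3/(4\cos^2y)$. With
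\begin{equation}\label{var}
\theta=\pi/2-\varepsilon_k(y+R_k),
\end{equation}
Step 1 gives families in $\X$ with both parameters equal to $\alpha_k=1+|F_k|$. They approximate each $\mu_j$ twice. We remove the redundant well by changing norming constants.

Apply Lemma \ref{leig} to the Neumann and to the Dirichlet problem on $y>-R_k$. On that half of the interval, the eigenfunctions number $2j$ and $2j+1$, normalized in the variable $y$, both tend to $\phi_j/\sqrt2$, in $L^2$ and in $C^\infty(I)$.

Fix $n$, and apply Lemma \ref{ldef} with $t_{2j}=-1$, $t_{2j+1}=1$ for $j\le n$, and $t_i=0$ otherwise. For $y\in I$, the interval $(0,\theta)$ corresponds to the points to the right of $y$. So, in $C^\infty(I)$,
$$
\Gamma_{ij}\to\frac12\int_y^\infty\phi_{\lfloor i/2\rfloor}\phi_{\lfloor j/2\rfloor}.
$$
The limit of $\Delta_t$ is therefore the Fredholm determinant on $(y,\infty)$ of the kernel $\sum_{j\le n}\frac12(t_{2j}+t_{2j+1})\phi_j\otimes\phi_j$, which is zero. That is, $\Delta_t\to1$ in $C^\infty(I)$.

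Hence the new potentials still tend to $V$, while their first $n+1$ eigenvalues tend to $\mu_0,\dots,\mu_n$. Let $n$ tend to infinity slowly enough with $k$, and use Lemma \ref{leig} once more.
\end{proof}

\subsection{Approximation of the polynomials and of the weight}

\begin{proof}[Proof of Theorem \ref{t1}]
We start from the families in $\X$ obtained in Step 3 above. Their parameters satisfy $\beta_k\ge\alpha_k\ge1$ and, by (\ref{dw}), $\varepsilon_k\alpha_k\to\infty$. For any exceptional Jacobi family, (\ref{pot}) gives
\begin{equation}\label{logw}
\frac{d^2}{d\theta^2}\log W=\mathcal V-\frac{\alpha^2+2\alpha-1/4}{4\sin^2(\theta/2)}-\frac{\beta^2+2\beta-1/4}{4\cos^2(\theta/2)}.
\end{equation}
In the variable $y$ of (\ref{var}), our weights therefore satisfy
$$
\frac{d^2}{dy^2}\log W_k\le V_k(y)-\varepsilon_k^2\alpha_k^2 .
$$
The right hand side tends to $-\infty$ locally uniformly in $I$.

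Let $K\subset I$ be a compact interval. For large $k$, the function $\log\omega-\log W_k$ is convex on $K$, and $K$ corresponds under (\ref{var}) to a compact subinterval of $(0,\pi/2)$. So this function, regarded as a function of $\theta$, extends to some $h\in C^2[0,\pi]$ with $h''(\theta)=h''(\pi-\theta)\ge0$. By Lemma \ref{lmult}, $e^h\in\G$.

We can thus replace the $k$-th family by another one in $\X$ with the same eigenvalues, whose weight is as close to $\omega$ on $K$ as we wish. At the same time, any finite number of the $\psi_{k,n}$ change as little as we wish on $K$. Letting $K$ grow slowly with $k$, we obtain families such that, for each $n$,
$$
W_k\to\omega,\qquad\sqrt{\varepsilon_k}\,\psi_{k,n}\to\sqrt\omega\,u_n,\qquad\varepsilon_k^2\lambda_{k,n}\to\mu_n,
$$
the first two limits being locally uniform in $y\in I$. Since $\sin\theta\to1$, we also have $\sqrt{\varepsilon_k}\,P_{k,n}\to u_n$.

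Here $W_k$ and $P_{k,n}$ are evaluated at $x=\sin(\varepsilon_k(y+R_k))$. Put $x_k=\sin(\varepsilon_kR_k)$, which tends to $0$. Then $x_k+\varepsilon_ky=\sin(\varepsilon_k(y_k+R_k))$ with $y_k\to y$ locally uniformly, and the theorem follows.
\end{proof}

\section{The limits of universality}\label{s7}

We end with three remarks on the statements.

\begin{enumerate}
\item \textit{The parameters must be unbounded in Theorem \ref{t3}, and the condition $\omega(1)\omega(-1)=0$ cannot be dropped.} By (\ref{eig}) and completeness, every exceptional Jacobi family satisfies $\int(f'^2+\mathcal Vf^2)\ge0$ for $f\in C_c^\infty(0,\pi)$. Insert (\ref{logw}) and integrate by parts twice. The resulting inequality passes to positive, locally uniform limits of weights with bounded $\alpha,\beta$. For $\omega=e^{-cx^2}$ we have $(\log\omega)''=2c\cos2\theta$. So the inequality fails for large $c$, if $f$ is supported near $\pi/2$.

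A uniform limit which is positive on $[-1,1]$ forces $\alpha=\beta=0$ eventually. The inequality then implies $\int(f'^2+(\log\omega)''f^2)\ge0$. For $\omega=e^{-cx^2}$ and $f\to\sin\theta$ in $H^1_0$, this reads $\pi(1-c)/2\ge0$. Thus $e^{-2x^2}$ is not a uniform limit of exceptional Jacobi weights on $[-1,1]$.

\item \textit{The convergence in Theorem \ref{t1} cannot, in general, be improved to $C^1$.} Suppose that the weights and the polynomials with $n=0$ converge locally in $C^1$. Use the variable $y=(\arccos x_k-\theta)/\varepsilon_k$. Then $\varepsilon_k^2(\mathcal V_k-\lambda_{k,0})$, which equals $\psi_{k,0}''/\psi_{k,0}$, tends to $V-\mu_0$ as a distribution. By (\ref{logw}), $V-\mu_0-(\log\omega)''$ is a distributional limit of functions
$$
\varepsilon_k^2\Big(\frac{A_k}{\sin^2(\theta/2)}+\frac{B_k}{\cos^2(\theta/2)}\Big)+C_k,\qquad A_k,B_k\ge-1.
$$
Both $\sin^{-2}(\theta/2)$ and $\cos^{-2}(\theta/2)$ have positive second derivative at $\pi/2$. Convergence of the second derivatives in $y$ thus shows that $\varepsilon_k^4A_k$ and $\varepsilon_k^4B_k$ are bounded. The third derivatives then tend to $0$. So $V-(\log\omega)''$ must be a polynomial of degree at most two.

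\item \textit{The proofs give no rates.} We do not know how the number of missing degrees, or the number of continuous parameters, must grow with the accuracy required.
\end{enumerate}

\bigskip
\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 33C47, 34B24, 34A55.

\noindent\textit{Key words and phrases}: Exceptional orthogonal polynomials. Hahn polynomials. Jacobi polynomials. Sturm--Liouville problems. Darboux transformations. Limit relations.

\end{document}
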